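\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ff}{\frac{4}{5}}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\par\vspace{3mm}\noindent{\bf [Proof]}\quad}
\newcommand{\prof}[1]{\par\vspace{3mm}\noindent{\bf [Proof of #1]}\quad}
\newcommand{\prend}{\hfill{\bf Q.E.D.}\par\vspace{3mm}}
\newcommand{\mainthm}[2]{\par\vspace{3mm}\noindent{\bf Theorem #1}\quad{\it #2}\par\vspace{3mm}}

\newtheorem{lmm}{Lemma}[section]
\newtheorem{prop}[lmm]{Proposition}

\begin{document}
\title{3-State Potts model over the integers and automorphisms of vertex algebras defined by currents}
\author{Claude}
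\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyamoto showed that a complex vertex operator algebra containing the 3-state Potts model $L(\ff,0)\oplus L(\ff,3)$ has a natural automorphism $\tau$ with $\tau^3=1$. His proof rests on rationality and on the fusion rules. We show that one current is enough. If a vertex algebra $W$ over a commutative ring containing $1/n$ has a current of order $n$, then every vertex algebra containing $W$ is naturally $\Z_n$-graded. No rationality or finiteness is assumed. For the Potts model we obtain the $\Z_3$-grading on integral forms and over every field, characteristic $3$ included. Over $\C$, currents of infinite order also define automorphisms. This covers the parafermion algebras of every nonzero complex level.
\end{abstract}

\section{Introduction}
Conway \cite{C} attached idempotents of the Griess algebra to certain elements of the monster simple group. Miyamoto reversed this construction: a suitable subalgebra $W$ defines an automorphism of every complex vertex operator algebra (VOA) $V$ which contains it. The Ising model $L(\hf,0)$ gives an involution \cite{M1}. The 3-state Potts model $W=L(\ff,0)\oplus L(\ff,3)$ has six irreducible modules \cite{KMY}, and the main theorem of \cite{M2} states that
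\[
\tau_W:\left\{\begin{array}{rcl}
1&\mbox{on}&W(0),\ W(\frac25)\\[1mm]
e^{\pm2\pi i/3}&\mbox{on}&W(\frac23,\pm),\ W(\frac1{15},\pm)
\end{array}\right.
\]
is an automorphism of $V$.

That proof needs the rationality of $W$, the list of its modules and their fusion rules. The same method has since been applied to the extension of $L(\frac67,0)$ \cite{LLY} and to parafermion algebras of positive integral level \cite{LYY}. For the resulting elements of the monster, see \cite{Ma,HLY} and the recent paper \cite{V}. The eigenvalues are the monodromy charges of a simple current \cite{SY}, and their additivity is also known in non-semisimple vertex tensor categories \cite{CKL}. All these arguments require $V$ to be built from $W$-modules with a good tensor product theory. In positive characteristic the Ising model has been studied away from small primes \cite{DR,DLR}, but we know of no version of the theorem for the Potts model.

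In this paper we remove the representation theory from both the hypotheses and the proof. Let $R$ be a commutative ring and $W$ a vertex algebra over $R$. Let $2\le n\le\infty$, and put $\Z_n=\Z/n\Z$ and $\Z_\infty=\Z$. A {\it current of order $n$} for $W$ is a $\Z_n$-graded vertex algebra $U=\bigoplus U^i$ such that
\begin{itemize}
\item[(C1)] $\vac$ is a linear combination of elements $a_lb$ with $a\in U^1$, $b\in U^{-1}$;
\item[(C2)] $U^0=W\otimes B$ for a graded vertex algebra $B=R\vac\oplus B_+$, where $B_+=\bigoplus_{j>0}B_j$.
\end{itemize}
The factor $B$ allows the usual device of making a simple current local by pairing it with a lattice or Heisenberg module \cite{DL}. For the Potts model, $U$ is the affine VOA of $sl_2$ at level $3$ and $B$ is a lattice VOA. With $B=\C$, the fixed point subalgebra of any simple complex vertex algebra under an automorphism of order $n$ has a current of order $n$.

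Let $n$ be invertible in $R$. We say that a vector $m$ of a $U^0$-module $M$ has {\it charge} $c\in\Z_n$ if
\[
Y(Y(a,z-w)b,w)m\ \in\ (z/w)^{c/n}\,M[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]
\]
for all $a\in U^1$ and $b\in U^{-1}$, both sides being expanded in powers of $z-w$. We say that $V$ {\it contains} $W$ if a homomorphism $W\to V$ is given; it need not be injective. Then $V\otimes B$ is a $U^0$-module. Let $V(c)$ be the image of its vectors of charge $c$ in $V=(V\otimes B)/(V\otimes B_+)$.

\mainthm{A}{Assume that $W$ has a current of order $n$ and that $n$ is invertible in $R$. Then every vertex algebra $V$ containing $W$ satisfies
\[
V=\bigoplus_{c\in\Z_n}V(c),\qquad V(c)_lV(c')\subseteq V(c+c')\quad(l\in\Z).
\]
Both $W$ and its commutant lie in $V(0)$. In particular, if $\eta\in R$ and $\eta^n=1$, then the map $\tau$ which is $\eta^c$ on $V(c)$ is an automorphism of $V$.}

Neither $V$ nor $W$ needs a Virasoro element or a weight grading, and $V$ need not be completely reducible over $W$. The grading is {\it natural}: it is preserved by all homomorphisms compatible with the maps from $W$.

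For the Potts model we can also treat the prime $3$. Let $K$ be the parafermion algebra of $sl_2$ at level $k\ge2$. It is the Ising model for $k=2$ and the Potts model for $k=3$. It lies in the lattice VOA of $\sqrt2A_{k-1}$, and we let $K_\Z$ be its intersection with the standard integral form.

\mainthm{B}{Let $V$ be a vertex algebra over $\Z$ containing $K_\Z$. Assume that $k$ is invertible on $V$, or that $k$ is prime and the $k$-power torsion of $V$ has bounded exponent. Then $V$ has a natural $\Z_k$-grading. Over each field covered by these assumptions, there is a $V$ in which all $k$ components are nonzero. If $k=3$ and $V$ is a complex VOA, the components are the eigenspaces of $\tau_W$.}

The torsion condition holds whenever $V$ is flat over a Noetherian ring. So Miyamoto's theorem holds over $\Z$ and over every field. This includes characteristics $2$, $3$ and $5$, and all quotients of the reduced Potts model. In characteristic $3$ the components are the eigenspaces of a derivation $D$ with $D^3=D$. We do not know whether the torsion condition can be dropped. For composite $k$ we prove nothing at the primes dividing $k$.

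Over $\C$ the order of the current may be infinite.

\mainthm{C}{Let $R=\C$. Assume that $W$ has a current $U$ of infinite order with a compatible weight grading, and that $\dim B_j<\infty$ for all $j$. Let $V$ be a VOA containing $W$ compatibly with the weights. Then there is a unique linear map $\tau$ of $V\otimes B$ such that moving $z$ once around $0$ changes $Y(Y(a,z-w)b,w)v$ into $Y(Y(a,z-w)b,w)\tau v$ for all $a\in U^1$, $b\in U^{-1}$. It induces a weight preserving automorphism of the vertex algebra $V$, which fixes $W$ and its commutant.}

The meaning of the monodromy is made precise in \S3. Theorem C applies to the parafermion algebra of every level $\ell\ne0$. For $\ell\ne-2$ its central charge is $2(\ell-1)/(\ell+2)$, and the Potts model is the case $\ell=3$.

The main work is in \S3. A product of several currents can be divided into two factors belonging to $U^0$ in many ways. Each division shows that certain sums of exponents are integers, and together they determine the exponents up to one charge. For an arbitrary module one must first bound the poles, which we do by comparing orders of vanishing. The idea of inserting auxiliary fields whose product contains the vacuum, and then moving an invariant subset of the points, appears in Riesen's work on finite generation of orbifolds \cite{R}.

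\section{Preliminary results and products of currents}
Vertex algebras over $R$ are understood as in \cite{B}, and modules are weak modules. Put $T^{(i)}v=v_{-i-1}\vac$. We use weak commutativity, weak associativity and the formula $Y(\sum_it^iT^{(i)}v,z)=Y(v,z+t)$. These consequences of the Jacobi identity (see \cite{LL}) hold over any ring. So does the following form of it. For $u,v,v'\in V$, the series
\begin{equation}\label{three}
Y(u,w)Y(v,\zeta)v',\quad Y(v,\zeta)Y(u,w)v',\quad Y(Y(u,w-\zeta)v,\zeta)v'
\end{equation}
are the expansions in $V((w))((\zeta))$, $V((\zeta))((w))$ and $V((\zeta))((w-\zeta))$ of one element of $V[[w,\zeta]][w^{-1},\zeta^{-1},(w-\zeta)^{-1}]$.

Fix a current $U$ and a $U^0$-module $M$. Let $N(a,b)$ be the least even integer $N\ge0$ such that $a_lb=b_la=0$ for $l\ge N$. For a tuple $\ba=(a_1,\dots,a_r)$ of elements of $U^{\pm1}$, set
\[
\Phi^\ba(x)=\prod_{i<j}(x_i-x_j)^{N(a_i,a_j)}\,Y(a_1,x_1)\cdots Y(a_r,x_r)\vac .
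\]
By weak commutativity this is unchanged when the pairs $(a_i,x_i)$ are permuted. Hence it lies in $U[[x_1,\dots,x_r]]$. We call $\ba$ {\it neutral} if the degrees of its entries add up to $0$ in $\Z_n$. In this case we define operators on $M$ by
\[
F^\ba(w,y)=Y\bigl(\Phi^\ba(wy_1-w,\dots,wy_r-w),w\bigr)=\sum_{d\in\Z}w^dF^\ba_d(y).
\]
These are power series in the $y_i-1$. A {\it Taylor coefficient of degree $q$} is the coefficient of a monomial of degree $q$ in the $y_i-1$. The {\it order} of a series is the least degree of a nonzero Taylor coefficient. The Taylor coefficients of degree $q$ of $F^\ba$ are the fields $w^qY(u,w)$, where $u$ is a coefficient of degree $q$ of $\Phi^\ba$.

Since $\Phi^\ba(x_1+s,\dots,x_r+s)=\sum_is^iT^{(i)}\Phi^\ba(x)$, we have $F^\ba(w,ty)=F^\ba(wt,y)$. Thus $F^\ba_d$ is homogeneous of degree $d$:
\begin{equation}\label{homog}
F^\ba_d(ty)=t^dF^\ba_d(y).
\end{equation}

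\begin{lmm}\label{split}
Let $\ba=(\bb,\bc)$ with $\bb$ and $\bc$ neutral. Write $y=(y',y'')$ and $P=\prod_{i,j}(w_1y'_i-w_2y''_j)^{N(b_i,c_j)}$. Then for $m\in M$,
\[
P\,F^\bb(w_1,y')F^\bc(w_2,y'')m=P\,F^\bc(w_2,y'')F^\bb(w_1,y')m .
\]
Write this series as $\sum w_1^ew_2^{e'}G_{e,e'}(y)$. Then $G_{e,e'}$ is homogeneous of degree $e$ in $y'$ and of degree $e'$ in $y''$, and
\[
F^\ba_dm=\sum_{e+e'=d}G_{e,e'},
\]
the sum being finite for each Taylor coefficient.
\end{lmm}

\pr
Repeated use of weak associativity in $U$ gives
\[
\Phi^\ba(\xi+x',x'')=\prod_{i,j}(\xi+x'_i-x''_j)^{N(b_i,c_j)}\,Y(\Phi^\bb(x'),\xi)\Phi^\bc(x'').
\]
The coefficient of a monomial in $x',x''$ on the right is a finite sum $\phi(\xi)=\sum\xi^lY(u,\xi)v$ with $l\ge0$ and $u,v\in U^0$. The left side shows that $\phi(\xi)\in U^0[[\xi]]$.

Multiply the Jacobi identity for $u,v$ on $M$ by $\xi^l$, sum, and take the residue in $\xi$. This gives
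\[
\sum(w_1-w_2)^lY(u,w_1)Y(v,w_2)m=\sum(w_1-w_2)^lY(v,w_2)Y(u,w_1)m .
\]
So this series lies in $M[[w_1,w_2]][w_1^{-1},w_2^{-1}]$. The same computation with $\xi^{l-1}$ shows that its value at $w_1=w_2=w$ is $Y(\phi(0),w)m$. Now substitute $x'=w_1(y'-1)$ and $x''=w_2(y''-1)$. The homogeneity follows from (\ref{homog}).
\prend

Suppose that $F^\bc_{e'}m=0$ for $e'<-\kappa$. Then we may multiply by $P^{-1}$, expanded in nonnegative powers of $w_2$, and we obtain
\begin{equation}\label{invert}
F^\bb_e(y')F^\bc_{e'}(y'')m=\mbox{a finite sum of terms }\rho(y)\,G_{f,f'}(y).
\end{equation}
Here the $\rho$ are multiples of Laurent monomials without negative powers of $y''$. They belong to a finite set which does not depend on $e$.

We call a finite set of neutral tuples {\it full} if $\vac$ is a linear combination of coefficients of the $\Phi^\bc$ with $\bc$ in the set.

\begin{lmm}\label{full}
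$U^1\times U^{-1}$ has a full subset. If $n<\infty$, then so has $(U^1)^n$. Every full set $\mathcal C$ has the following properties.

{\rm(1)} There is a fixed linear combination of Taylor coefficients of the operators $F^\bc_e$, $\bc\in\mathcal C$, which is the identity of $M$.

{\rm(2)} For any $\bb$, the series $\Phi^\bb(x')$ is a finite linear combination of Laurent monomials in $x'$ times coefficients of monomials in $x''$ in $\Phi^{(\bb,\bc)}(x',x'')$, $\bc\in\mathcal C$.
\end{lmm}

\pr
Each coefficient of $Y(a_1,x_1)\cdots Y(a_r,x_r)\vac$ is a finite combination of coefficients of $\Phi^\ba$. So the first claim is (C1). By weak associativity, $(a_lb)_{-1}u$ is a combination of elements $a_ib_ju$. Hence (C1) shows that $U^i$ is spanned by elements $a_ju'$ with $a\in U^1$ and $u'\in U^{i-1}$. Applying this $n-1$ times to $\vac$ proves the second claim.

If $u$ is a coefficient of degree $q$ of $\Phi^\bc$, then $u_{-1}$ is a Taylor coefficient of $F^\bc_q$. This gives (1). For (2), expand in nonnegative powers of $x''$:
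\[
\prod_{i,j}(x'_i-x''_j)^{-N(b_i,c_j)}\Phi^{(\bb,\bc)}(x',x'')
=\prod_{i<j}(x'_i-x'_j)^{N(b_i,b_j)}\prod_iY(b_i,x'_i)\,\Phi^\bc(x'').
\]
Then take the combination of coefficients in $x''$ which turns the $\Phi^\bc$ into $\vac$.
\prend

\section{Exponents}
We treat two cases together.
\begin{itemize}
\item[(I)] $n$ is finite and invertible in $R$, and $M$ is arbitrary. Put $\E=R[y^{1/n},y^{-1/n}]$.
\item[(II)] $n=\infty$, $R=\C$, and $U$ and $M$ have compatible weight gradings. The weights of $M$ are integers bounded below, and its weight spaces are finite dimensional. Put $\E=\bigoplus_{s\in\C}\C[\log y]y^s$. In this case all elements of $U$ used below are taken homogeneous.
\end{itemize}
Expansion at $y_i=1$ embeds $M\otimes\E^{\otimes r}$ into $M[[y_1-1,\dots,y_r-1]]$. In (I) this holds because $y^{1/n}-1$ is again a coordinate.

\begin{prop}\label{regular}
Let $a\in U^1$, $b\in U^{-1}$ and $m\in M$. Then $F^{a,b}_em=0$ for all sufficiently negative $e$, and $F^{a,b}_e(y,1)m\in M\otimes\E$ for all $e$.
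\end{prop}

\prof{case (I)}
Choose finite sets $S^\pm\subseteq U^{\pm1}$ containing $a$ and $b$, so large that $S^+\times S^-$ and $(S^+)^n$ are both full. Call the tuples of these two sets {\it short}, and those of $(S^+)^{n+1}\times S^-$ {\it long}.

Let $\ep(q)\ge0$ be the least integer such that, for every long $\ba$, the Taylor coefficients of $F^\ba m$ of degree at most $q$ lie in $w^{-\ep(q)}M[[w]]$. Define $\ep'(q)$ in the same way for short tuples. Joining two short tuples of different kinds gives a long one. So by Lemma \ref{full}(2) there is an integer $C\ge1$ such that each coefficient of degree $q$ of a short $\Phi^\bb$ is a combination of coefficients of degree at most $q+C$ of long ones. Hence
\begin{equation}\label{short}
\ep'(q)\le\ep(q+C)+C .
\end{equation}
We first show that $\ep$ is bounded.

Let $\ba$ be long, with variables $y_1,\dots,y_{n+1}$ for the entries from $S^+$ and $y_0$ for the entry from $S^-$. Put
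\[
y_i=t_0t_i\quad(1\le i\le n+1),\qquad y_0=t_0t_1\cdots t_{n+1}.
\]
Since $t_0^n=y_1\cdots y_{n+1}/y_0$ and $1/n\in R$, this is an invertible change of coordinates at $1$, and it preserves orders. By (\ref{homog}) we have $F^\ba_dm=t_0^d\,f(t_1,\dots,t_{n+1})$.

For $1\le i\le n+1$, apply Lemma \ref{split} to the pair with variables $y_i,y_0$ and to the other $n$ entries. Both are short tuples. Scaling $t_i$ scales exactly $y_i$ and $y_0$, so
\begin{equation}\label{axis}
G_{e,d-e}=t_0^d\,t_i^e\,g_e,\qquad f=\sum_et_i^e\,g_e,
\end{equation}
where $g_e$ does not involve $t_0$ or $t_i$. The two orders of the factors in Lemma \ref{split} show the following. If $G_{e,d-e}$ has a nonzero Taylor coefficient of degree $q'$ in $y'$ and $q''$ in $y''$, then
\begin{equation}\label{range}
e\ge-\ep'(q'),\qquad d-e\ge-\ep'(q'').
\end{equation}

Suppose that $f\ne0$ and that $f$ has order $\delta$. Choose a monomial $\prod_j(t_j-1)^{q_j}$ of degree $\delta$ which occurs in $f$, and choose $i$ with $q_i\ge\delta/(n+1)$. Put $\theta=n/(n+1)$, so that $\delta-q_i\le\theta\delta$. The coefficient of $\prod_{j\ne i}(t_j-1)^{q_j}$ in $f$ is
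\[
g(t_i)=\sum_et_i^e\,m_e,
\]
where $m_e\in M$ is a Taylor coefficient of $g_e$ of degree $\delta-q_i$. The series $g$ is nonzero and has order $q_i$.

If $m_e\ne0$, then $G_{e,d-e}$ has order at most $\theta\delta$. So (\ref{range}) holds for some $q',q''$ with $q'+q''\le\theta\delta$. Since some $m_e$ is nonzero,
\begin{equation}\label{first}
-d\le\max_{q'+q''\le\theta\delta}\{\ep'(q')+\ep'(q'')\}.
\end{equation}
Moreover $t_i^{\ep'(\delta)}g$ is a nonzero polynomial of degree at most $d+2\ep'(\delta)$, and it has order $q_i$ at $1$. Therefore
\begin{equation}\label{second}
d\ge\frac{\delta}{n+1}-2\ep'(\delta).
\end{equation}

From (\ref{short}) and (\ref{first}) we get
\[
\ep(q)\le\max_{q'+q''\le\theta q}\{\ep(q'+C)+\ep(q''+C)\}+2C .
\]
As $\theta<1$, we can choose $0<\beta<1$ and $\theta'$ with $2(\theta/2)^\beta<\theta'<1$. Choose $q_0\ge1$ such that
\[
\theta q+C<q\quad\mbox{and}\quad2(\theta q/2+C)^\beta\le\theta'q^\beta\qquad(q>q_0).
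\]
Choose $C'\ge2C/(1-\theta')$ such that $\ep(q)\le C'q^\beta$ for $1\le q\le q_0$. For $q>q_0$, induction and the concavity of $q^\beta$ give
\[
\ep(q)\le C'\theta'q^\beta+2C\le C'q^\beta .
\]
Thus $\ep$ and $\ep'$ grow sublinearly, and the right side of (\ref{second}) is bounded below independently of $\delta$. So $F^\ba_dm=0$ for all sufficiently negative $d$. Hence $\ep$ is bounded, and by (\ref{short}) there is a $\kappa$ with $\ep'\le\kappa$. This proves the first assertion.

Now the sum in (\ref{axis}) runs over $-\kappa\le e\le d+\kappa$, for every $i$. So $(t_1\cdots t_{n+1})^\kappa f$ has bounded degree in each variable, and it is a polynomial. Consequently $F^\ba_dm$ and all $G_{e,d-e}$ lie in $M\otimes\E^{\otimes(n+2)}$. By (\ref{invert}), so does $F^{a,b}_eF^\bc_{e'}m$ for every $\bc\in(S^+)^n$. Taking Taylor coefficients in the variables of $\bc$ and using Lemma \ref{full}(1) gives the second assertion.
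\prend

\prof{case (II)}
We may take $m$ homogeneous. Then $F^{a,b}_em$ has its values in one weight space, whose weight is $e$ plus a constant. This gives the first assertion.

Apply Lemma \ref{full}(2) to $(a,b)$ and a full set of pairs $(a',b')$, with variables $y_1,y_2$ and $y_3,y_4$ respectively. It expresses $F^{a,b}_em$ as a finite combination of Laurent monomials in $y_1-1$, $y_2-1$ times Taylor coefficients in $y_3,y_4$ of series $F_d^{(a,b,a',b')}m$. By Lemma \ref{split} and the first assertion, each of these series is a finite sum of polynomials times
\[
F^{a,b'}_{e_1}(y_1,y_4)\,F^{a',b}_{e_2}(y_3,y_2)\,m .
\]
Insert bases of the weight spaces, which are finite dimensional. We find that each coordinate $y_2^e\phi(y_1/y_2)$ of $F^{a,b}_em$ lies in the algebraic tensor product $\C((y_1-1))\otimes\C((y_2-1))$. So the Taylor coefficients of $\phi(y_1/y_2)$ in $y_2$ span a finite dimensional space. This space contains all $(y_1\,d/dy_1)^j\phi(y_1)$. Hence $\phi$ satisfies a linear differential equation in $\log y$ with constant coefficients, and $\phi\in\E$.
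\prend

Put $z=w+x$ and
\[
\Psi^{a,b}(z,w)=Y\bigl(x^{N(a,b)}Y(a,x)b,w\bigr)=\sum_ew^eF^{a,b}_e(z/w,1).
\]
By Lemma \ref{full}(1), a vector killed by all $\Psi^{a,b}$ is zero.

In case (I), let $\mu$ be one of the projections $\pi_c$ of $\E$ onto $y^{c/n}R[y^{\pm1}]$, $c\in\Z_n$. In case (II), let $\mu$ be the monodromy of $\E$, given by $\log y\mapsto\log y+2\pi i$ and $y^s\mapsto e^{2\pi is}y^s$. By Proposition \ref{regular}, $\mu$ acts on $\Psi^{a,b}m$ term by term.

\begin{prop}\label{mono}
{\rm(1)} There is a unique linear map $\mu_M$ of $M$ such that $\mu(\Psi^{a,b}m)=\Psi^{a,b}\mu_Mm$ for all $a,b,m$.

{\rm(2)} For fixed $a,b,m$, the real parts of the exponents of $y_1$ and $y_2$ in $F^{a,b}_e(y_1,y_2)m$ are bounded below independently of $e$.
\end{prop}

\pr
Consider a tuple $(a,b,a',b')$ with variables $y_1,\dots,y_4$, and write $F_d$ for its operators. Let $\mu_j$ denote $\mu$ acting on $y_j$.

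Split the tuple into $(a,b)$ and $(a',b')$, and let $G_{e,e'}$ refer to this splitting. By Lemma \ref{split} and Proposition \ref{regular}, $F_dm$ is a finite sum of Laurent monomials times $\phi(y_1/y_2)\phi'(y_3/y_4)v$, with $\phi,\phi'\in\E$ and $v\in M$. The splitting into $(a,b')$ and $(a',b)$ gives such an expression with $\phi(y_1/y_4)\phi'(y_3/y_2)v$. It also gives a $\kappa$, independent of $d$, such that the exponents $s_j$ of every term of $F_dm$ satisfy
\begin{equation}\label{cross}
s_1+s_4\ge-\kappa,\qquad s_2+s_3\ge-\kappa .
\end{equation}

In case (I), every term has $s_1\equiv-s_2\equiv s_3$ modulo $\Z$. In case (II), both $\mu_1\mu_2$ and $\mu_3\mu_2$ fix $F_dm$. In either case $\mu_1-\mu_3$ kills $F_dm$. It also kills $G_{e,d-e}$, which is the sum of the terms with $s_1+s_2=e$. Since $\mu$ is linear over Laurent polynomials, (\ref{invert}) gives
\[
\mu_1\bigl(F^{a,b}_eF^{a',b'}_{e'}m\bigr)=\mu_3\bigl(F^{a,b}_eF^{a',b'}_{e'}m\bigr).
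\]
By Lemma \ref{full}(1) there is a finite sum with $\sum\nu(F^{a',b'}_{e'}m)=m$ for all $m$, where each $\nu$ takes a multiple of a Taylor coefficient in $y_3,y_4$. Put
\[
\mu_Mm=\sum\nu(\mu_3F^{a',b'}_{e'}m).
\]
Applying the $\nu$ to the preceding identity and summing proves the formula in (1). Uniqueness holds because the $\Psi^{a,b}$ have no common kernel.

The same sum shows that $m$ is a combination of finitely many vectors $m'$, each of which is the coefficient of one term of some $F^{a',b'}_{e'}m$. So it suffices to prove (2) for such an $m'$. Let $s'_3,s'_4$ be the exponents of its term. Then $F^{a,b}_em'$ is the coefficient of that term in $F^{a,b}_eF^{a',b'}_{e'}m$.

By (\ref{invert}), this coefficient comes from terms of the $G_{f,f'}$ whose exponents satisfy $s_3\le s'_3$ and $s_4\le s'_4$ in real part. By (\ref{cross}) these terms have $s_1\ge-\kappa-s'_4$ and $s_2\ge-\kappa-s'_3$ in real part. The monomials $\rho$ in (\ref{invert}) change $s_1$ and $s_2$ by bounded amounts.
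\prend

By uniqueness, $\mu_M$ commutes with module homomorphisms. Write
\[
M\langle z,w\rangle=M[[z,w]][z^{-1},w^{-1}]\subseteq M((w))[[x]].
\]

In case (I) we write $\pi_c$ also for $(\pi_c)_M$. By uniqueness these maps are orthogonal idempotents with sum $1$. By Proposition \ref{mono}(2), the image of $\pi_c$ is exactly the set of vectors of charge $c$. For such a vector $m$, put $X=Rm$ and let $Q$ be the scalar $c/n$, where $0\le c<n$.

In case (II) put $\tau=\mu_M$. It is injective, because $\mu$ is. It preserves weights, because the $F^{a,b}_e$ are homogeneous operators with no common kernel. So on each weight space $X$ we can choose an operator $Q$ with $e^{2\pi iQ}=\tau$. Then $\Psi^{a,b}(z/w)^{-Q}m$ is fixed by $\mu$ for $m\in X$, and the elements of $\E$ fixed by $\mu$ are the Laurent polynomials.

In both cases, therefore,
\begin{equation}\label{untwist}
\Psi^{a,b}(z,w)\,(z/w)^{-Q}m\in M\langle z,w\rangle\qquad(m\in X).
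\end{equation}

\section{Automorphisms}
The next lemma takes the place of the fusion rules.

\begin{lmm}\label{add}
Let $M$ be a vertex algebra containing $U^0$, in case {\rm(I)} or {\rm(II)}. In case {\rm(I)} the charges grade the vertex algebra $M$. In case {\rm(II)} the map $\tau$ is an automorphism of $M$. The elements of $U^0$ and of its commutant have charge $0$ in case {\rm(I)}, and are fixed by $\tau$ in case {\rm(II)}.
\end{lmm}

\pr
Fix $a,b$ and put $u(x)=x^{N(a,b)}Y(a,x)b$, so that $\Psi=\Psi^{a,b}=Y(u(x),w)$. Let $(X,Q)$ and $(X',Q')$ be as in (\ref{untwist}). Choose $\kappa$ so large that $(zw)^\kappa$ clears the denominators in (\ref{untwist}) on $X$ and $X'$, and that $\zeta^\kappa Y(X,\zeta)X'\subseteq M[[\zeta]]$. For $v\in X$ and $v'\in X'$, set
\[
v(x)=\Bigl(1+\frac{x}{w-\zeta}\Bigr)^{-Q}v,\qquad v'(x)=\Bigl(1+\frac xw\Bigr)^{-Q'}v',
\]
\[
g=\bigl(\zeta\,z\,w\,(z-\zeta)(w-\zeta)\bigr)^\kappa\;Y(u(x),w)\,Y(v(x),\zeta)\,v'(x).
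\]
By (\ref{three}), each coefficient of $g$ as a series in $x$ is the expansion of an element of $M[[w,\zeta]][w^{-1},(w-\zeta)^{-1}]$.

In the second expansion of (\ref{three}), $Y(u(x),w)$ acts directly on $v'(x)$. By (\ref{untwist}), no negative power of $w$ occurs. In the third expansion, $Y(u(x),w-\zeta)$ acts directly on $v(x)$, so no negative power of $w-\zeta$ occurs. The numerator of each coefficient is therefore divisible by its denominator. This means that
\[
g\in M[[x,w,\zeta]]=M[[z,w,\zeta]].
\]

Now return to the first expansion, where
\[
\Bigl(1+\frac{x}{w-\zeta}\Bigr)^{-Q}=(z/w)^{-Q}\Bigl(\frac{1-\zeta/z}{1-\zeta/w}\Bigr)^{-Q}.
\]
The last factor, $z-\zeta$ and $w-\zeta$ are all invertible over $R[z^{\pm1},w^{\pm1}][[\zeta]]$. Since $v\in X$ is arbitrary, we can remove them. Taking coefficients in $\zeta$, we get
\begin{equation}\label{product}
\Psi(z,w)\Bigl(\bigl((z/w)^{-Q}v\bigr)_l\,(z/w)^{-Q'}v'\Bigr)\in M\langle z,w\rangle\qquad(l\in\Z).
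\end{equation}
In case (I) this says that charges add. In case (II) it says that $\mu$ fixes the series (\ref{product}). Cancelling the invertible matrix $(z/w)^{-Q}\otimes(z/w)^{-Q'}$ gives
\[
\Psi\,\tau\bigl((\tau^{-1}v)_l\,\tau^{-1}v'\bigr)=\Psi(v_lv').
\]
This holds for all $a,b$, so $\tau$ preserves products.

Finally, for $v\in U^0$, weak associativity in $U$ gives
\[
\Psi v=(z-w)^{N(a,b)}Y(a,z)Y(b,w)v\in U^0\langle z,w\rangle .
\]
If $v$ commutes with $U^0$, then $\Psi v=\Phi^{a,b}(z,w)_{-1}v\in M[[z,w]]$.
\prend

\prof{Theorems A and C}
Apply Lemma \ref{add} to $M=V\otimes B$. The maps $\pi_c$, respectively $\tau^{\pm1}$, commute with the modes of $B$. So they preserve
\[
V\otimes B_+=\sum_{b\in B_+}b_{-1}M
\]
and induce maps on $V$. In case (I) the induced maps are orthogonal idempotents with sum $1$ and with images $V(c)$. In case (II) the induced map is bijective and preserves weights.

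Let $Z$ be the commutant of $B$ in $M$. It contains $V\otimes\vac$, and it is stable under $\pi_c$, respectively $\tau$. If $b\in B_+$ and $v\in Z$, then only negative modes of $b$ contribute to $Y(b,\zeta)v$. So the coefficients of this series lie in $V\otimes B_+$. It follows that the projection $Z\to V$ is a surjective homomorphism of vertex algebras. The assertions for $V$ now follow from those for $M$.
\prend

We give two examples in which $W$ need not be rational.

Let $U$ be a simple complex vertex algebra, graded by the eigenspaces of an automorphism $g$ of order $n$. The products of $U$ with $U^{-1}$ span a nonzero ideal, so (C1) holds for $W=U^g$. On a twisted $U$-module, $\Psi^{a,b}$ equals $(z-w)^{N(a,b)}Y(a,z)Y(b,w)$, so the charge records the twist. For instance, the Heisenberg orbifold $M(1)^+$ inside the moonshine VOA $V_\Lambda^+\oplus V_\Lambda^{T,+}$ defines the involution which is $-1$ on the second summand.

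Next let $U$ be the universal or simple affine vertex algebra of $sl_2$ at level $\ell\ne0$. Let $X^\pm,H$ be its standard generators, and grade it by $H(0)/2$. Then $X^+_1X^-=\ell\vac$ and $U^0=W\otimes M(1)$, where $W$ is the parafermion algebra. So Theorem C applies. Put
\[
E(\beta,x)=\exp\Bigl(\sum_{j>0}\beta(-j)x^j/j\Bigr).
\]
The series $E(H/\ell,x)^{-1}Y(X^+,x)X^-$ is killed by all $H(j)$, $j\ge0$, so its coefficients lie in $W$. The vertex operator of $E(H/\ell,x)\vac$ is $(z/w)^{H(0)/\ell}$ times exponentials with integral powers. Hence for $V=U$ and $\ell\ne-2$ we get $\tau=\exp(-2\pi iH(0)/\ell)$. This has infinite order when $\ell$ is not rational.

\section{Potts model over the integers}
Let $A=\bigoplus_{j=1}^k\Z\alpha_j$ with $(\alpha_i,\alpha_j)=2\delta_{ij}$. Put
\[
\gamma=\sum_j\alpha_j,\qquad L=A\cap\gamma^\perp\cong\sqrt2A_{k-1},\qquad h=k\alpha_1-\gamma\in L.
\]
All inner products in $A$ are even, so no cocycle is needed. The elements $X^\pm=\sum_je^{\pm\alpha_j}$ of $V_A$ generate the simple affine VOA $\mathcal L$ of level $k$, and $K=\mathcal L\cap V_L$. Grade $V_A$ by $\gamma(0)/2$ modulo $k$. We quote the following results over $\C$.
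\begin{itemize}
\item[(K1)] $\mathcal L^0=K\otimes V_{\Z\gamma}$. For $k=2$ the algebra $K$ is the Ising model, and for $k=3$ it is the Potts model \cite{DL,DLY}.
\item[(K2)] Every weak $K$-module is a direct sum of irreducible modules, and each of these embeds in $V_{L+\la}$ for some $\la\in L^*$ \cite{DLY,ALY1,ALY2,ABD}.
\end{itemize}

The standard integral form $V_{L,\Z}$ is spanned over $\Z$ by the coefficients of $\prod_iE(\beta_i,x_i)e^\beta$ with $\beta_i,\beta\in L$. It is a vertex algebra, and it is free over $\Z$ \cite{B,DG}. Taking $\beta\in L+\la$ gives an integral form of $V_{L+\la}$, which is a $V_{L,\Z}$-module. Since $K$ is defined over the rationals, $K_\Z=K\cap V_{L,\Z}$ is an integral form of $K$. It is saturated, so $K_\Z/pK_\Z$ embeds in $V_{L,\Z}/pV_{L,\Z}$ for every prime $p$.

\begin{lmm}\label{lattice}
Let $S=\Z[1/k]$. Then $U=\mathcal L\cap V_{A,S}$ is a current of order $k$ for $K_S=S\otimes K_\Z$, with $B=V_{\Z\gamma,S}$. For $\la\in L^*$, all vectors of $V_{L+\la}\otimes V_{\Z\gamma}$ have charge $(h,\la)$ modulo $k$.
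\end{lmm}

\pr
(C1) follows from $X^+_1X^-=k\vac$. The degree zero sublattice of $A$ is $L\oplus\Z\gamma$, and it contains $kA$. Since $E(\beta,x)=E(k\beta,x)^{1/k}$, we have $V_{A,S}^0=V_{L,S}\otimes V_{\Z\gamma,S}$. Intersecting this with $\mathcal L^0$ and using (K1) gives (C2).

The formula for lattice vertex operators gives
\[
\Psi^{X^+,X^-}(z,w)=\sum_{i,j}(z-w)^{2-2\delta_{ij}}:\!Y(e^{\alpha_i},z)Y(e^{-\alpha_j},w)\!:.
\]
The only fractional powers come from $z^{\alpha_i(0)}w^{-\alpha_j(0)}$. On the given module $\alpha_i(0)\equiv(h,\la)/k$ modulo $\Z$. The pair $(X^+,X^-)$ alone forms a full set. So $\Psi^{X^+,X^-}$ is injective, and it determines the charge.
\prend

This lemma and Theorem A give the grading when $k$ is invertible. In the next two lemmas $k=p$ is prime.

\begin{lmm}\label{J}
There is a $J\in K_\Z$ of weight $p$ such that $J\equiv h(-p)\vac$ modulo $pV_{L,\Z}$. We have $J_iK_\Z\subseteq pK_\Z$ for $i\ge0$. Put $D=J_{p-1}$. Then on every $K_\Z$-module $M$,
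\[
J_iM\subseteq pM\quad(0\le i<p-1),\qquad(D^p-D)M\subseteq pM .
\]
\end{lmm}

\pr
Put $\la_j=\alpha_j-\gamma/p$. The coefficients of
\[
E(\gamma/p,x)^{-1}x^2Y(X^+,x)X^-=\sum_jE(\la_j,x)\vac+x^2\sum_{i\ne j}E(\la_i,x)e^{\alpha_i-\alpha_j}
\]
lie in $\mathcal L\cap V_L=K$. Multiply the coefficient of $x^2$ by $2p$ and that of $x^3$ by $6p^2$. Since $\sum\la_j=0$, we obtain
\begin{align*}
u^{(2)}&=p\sum_j\la_j(-1)^2\vac+2p\sum_{i\ne j}e^{\alpha_i-\alpha_j},\\
u^{(3)}&=p^2\sum_j\bigl(\la_j(-1)^3+3\la_j(-1)\la_j(-2)\bigr)\vac+6p^2\sum_{i\ne j}\la_i(-1)e^{\alpha_i-\alpha_j}.
\end{align*}
Substitute $\la_j=h/p+\beta_j$, where $\beta_j=\alpha_j-\alpha_1\in L$ and $\sum\beta_j=-h$. Both elements then turn out to be integral, and modulo $p$
\[
u^{(2)}\equiv-h(-1)^2\vac,\qquad u^{(3)}\equiv-2h(-1)^3\vac .
\]
As $(h,L)\subseteq p\Z$, the element $h(-1)\vac$ is central modulo $p$. So $u^{(2)}$ for $p=2$, and a multiple of $(u^{(2)}_{-1})^{(p-3)/2}u^{(3)}$ for odd $p$, is an element $J\equiv h(-1)^p\vac$.

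The $h(-j)$ are the power sums in the ring of symmetric functions whose complete symmetric functions are the coefficients of $E(h,x)$. Hence $h(-j)^p\equiv h(-pj)$, and $J\equiv h(-p)\vac$.

It follows that in $K_\Z/pK_\Z$ the element $J$ is central, that $T^{(1)}J=0$, and that
\[
(J_{-1})^p\vac=h(-p^2)\vac=T^{(p^2-p)}J .
\]
Here we used $\binom{p^2-1}{p-1}\equiv1$. On $M/pM$, the relation $T^{(1)}J=0$ gives $(i+1)J_i=0$. Since the modes of $J$ commute there, the displayed relation gives
\[
\sum_iJ_i^p\,z^{-p(i+1)}=\sum_i\binom{-i-1}{p^2-p}J_i\,z^{-i-1-p^2+p}.
\]
Comparing the coefficients of $z^{-p^2}$ gives $D^p=D$ on $M/pM$.
\prend

\begin{lmm}\label{nil}
If $V$ contains $K_\Z$ and $p^jV=0$, then the generalized eigenspaces of $D$ form a $\Z_p$-grading of $V$.
\end{lmm}

\pr
By Lemma \ref{J}, the operator $\prod_{c=0}^{p-1}(D-c)$ is nilpotent. So $V=\bigoplus V(c)$, with $D-c$ nilpotent on $V(c)$. Let $X$ be a $D$-stable subgroup of $V(c)$ such that $J_iX\subseteq pX$ for $0\le i<p-1$. We claim that $X_lV(c')\subseteq V(c+c')$.

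Let $c''\ne c+c'$. For $v\in X$ and $v'\in V(c')$, let $\phi_l(v,v')$ be the component of $v_lv'$ in $V(c'')$. Let $I$ be the $\Z[D]$-span of the values of all $\phi_l$. The commutator formula gives
\[
D\phi_l(v,v')-\phi_l(Dv,v')-\phi_l(v,Dv')=\sum_{i=0}^{p-2}\binom{p-1}{i}\phi_{l+p-1-i}(J_iv,v')\in pI .
\]
On biadditive maps into $I/pI$, the operation on the left is $c''-c-c'$ plus a nilpotent operator, so it is injective. Hence $I=pI$. Since $p^jV=0$, we get $I=0$, and the claim follows.

First take for $X$ the image of $K_\Z$, which lies in $V(0)$ by Lemma \ref{J}. This shows that the $V(c)$ are $K_\Z$-submodules. Hence $J_iV(c)\subseteq pV\cap V(c)=pV(c)$ for $0\le i<p-1$. So we may take $X=V(c)$.
\prend

\prof{Theorem B}
We have already treated the case where $k$ is invertible. Let $k=p$ be prime.

Suppose first that $V$ has no $p$-torsion. For $v\in V$, write $v=\sum v_c$ according to the grading of $V[1/p]$. We claim that $v_c\in V$, and that its image in $V/p^jV$ has degree $c$ in the grading of Lemma \ref{nil}. Both claims may be checked after tensoring with the localization $\Z_{(p)}$. So we may assume that $V$ is a $\Z_{(p)}$-module embedded in $\C\otimes V$.

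By (K2) and Lemma \ref{lattice}, $v_c$ lies in a finite direct sum of weight spaces of modules $V_{L+\la}$ with $(h,\la)\equiv c$. On the integral form of such a weight space, $D$ is an integer matrix, and
\[
D\equiv(h(-p)\vac)_{p-1}\equiv h(0)\equiv c\pmod p .
\]
So $f_c(D)v_c=0$ for a monic $f_c\in\Z[t]$ which is congruent modulo $p$ to a power of $t-c$. The resultants of distinct $f_c$ are units of $\Z_{(p)}$. By the Chinese remainder theorem, $v_c\in\Z_{(p)}[D]v\subseteq V$. The congruence for $f_c$ gives the second claim.

In general, suppose that $p^j$ kills the ideal $V_{\rm tor}$ of $p$-power torsion. Then $V_{\rm tor}\cap p^jV=0$. So $V$ is the fibre product of $V/V_{\rm tor}$ and $V/p^jV$ over $V/(V_{\rm tor}+p^jV)$. We have constructed natural and compatible gradings on these three algebras. They therefore define a natural grading on $V$.

To see that all degrees occur, embed $L$ primitively in a positive definite even unimodular lattice $\Gamma$ \cite{N}. The vector $h$ is primitive, so $(h,\Gamma)=\Z$. By Lemma \ref{lattice}, $e^\beta\in V_\Gamma$ has degree $(h,\beta)$. By naturality the same holds in $\mathbb F\otimes V_{\Gamma,\Z}$ for each field $\mathbb F$ covered by the theorem.

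Finally let $k=3$. By \cite{KMY} (see \cite[\S2]{M2}), $V_L$ contains $W(0)$ and $W(\frac25)$. With a suitable choice of signs, $V_{L\pm h/3}$ contains $W(\frac23,\pm)$ and $W(\frac1{15},\pm)$. Since $(h,h/3)=4\equiv1$ modulo $3$, Lemma \ref{lattice} identifies our grading with the eigenspace decomposition of $\tau_W$.
\prend

\end{document}
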